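\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PathH}{H^{\mathrm{GLMY}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\Om}{\Omega}
\newcommand{\kmin}{\kappa_{\min}}
\newcommand{\one}{\mathbf 1}
\newcommand{\diam}{\operatorname{diam}}

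\title[Curvature and path homology in all degrees]
{Curvature Thresholds for GLMY Path Homology in All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kmin(G)$ be the least Lin--Lu--Yau curvature of an edge of a finite
graph $G$.  We show that one curvature bound controls GLMY path homology in
every degree:
\[
\kmin(G)>\frac23
\quad\Longrightarrow\quad
\PathH_p(G;\Z)=0\quad\text{for all }p\geq1,
\]
and likewise over every field.  In no degree can the constant be lowered
below $1/2$.  Indeed, the diagonals of a $(p+4)$-gon, joined when they have
a common endpoint, form a graph with $\kmin=1/2$ and $\PathH_p\cong\Z$.  The
vanishing threshold in degree $p$ therefore lies between $1/2$ and $2/3$.
Bai, Li, and Yau asked whether it equals $1/(2p)$; the answer is negative
for every $p\geq2$ and every field.  Among line graphs we prove that the
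threshold is exactly $1/2$ in every degree.  Below $1/2$, curvature places
no restriction on homology of high degree: for every finite simplicial
complex $X$, every $s\geq3$, and every $c<1/2-1/s$, some line graph with
$\kmin>c$ has the homology of the $s$-fold suspension of $X$.
\end{abstract}

\maketitle

\section{Introduction}

The path homology of Grigor'yan, Lin, Muranov, and Yau
\cite{GLMY2014,GLMY2020} assigns homology groups $\PathH_p$ in all degrees to
a digraph, and hence to a graph, whose edges are taken with both
orientations.  The curvature of Lin, Lu, and Yau \cite{LinLuYau2011}, a
variant of Ollivier's coarse Ricci curvature \cite{Ollivier2009}, assigns a
number $\kappa(x,y)$ to each edge.  We write $\kmin(G)$ for its minimum.

Two Bochner-type theorems connect curvature with path homology, both in
degree one.  Kempton, M\"unch, and Yau \cite{KemptonMunchYau2021} derived
$\PathH_1(G;\R)=0$ from positive Bakry--\'Emery curvature.  Bai, Li, and Yau
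\cite{BaiLiYau2026} derived it from $\kmin(G)>1/2$, a bound which the
five-cycle $C_5$ shows to be optimal.  For a field $\F$ and $p\geq1$, they
introduced the threshold
\[
K_p^{\mathrm{LLY}}(\F)
=\sup\bigl\{\kmin(G):G\text{ finite and connected},\
\PathH_p(G;\F)\neq0\bigr\}.
\]
They obtained $K_p^{\mathrm{LLY}}(\F)\geq1/(2p)$ from the Cartesian power
$C_5^{\square p}$, posed the problem of determining $K_p^{\mathrm{LLY}}(\F)$,
and asked whether equality holds \cite[Problem~5.4]{BaiLiYau2026}.  For
$p\geq2$ we know of no earlier upper bound below $1$, the value at which the
graphs themselves are classified \cite{Hehl2025}.  Our first result gives a
bound that is independent of the degree and of the coefficients.

Throughout, $\K$ denotes $\Z$ or a field.

\begin{theorem}[Vanishing in all degrees]\label{thm:vanishing}
Every finite simple graph $G$ that has an edge and satisfies
$\kmin(G)>2/3$ has
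\[
\PathH_p(G;\K)=0\qquad\text{for all }p\geq1.
\]
\end{theorem}

The second result shows that the five-cycle has an analogue in each degree,
with no loss of curvature.  For $n\geq5$, let $D_n$ be the graph whose
vertices are the diagonals of an $n$-gon, two diagonals being adjacent when
they have a common endpoint.  Thus $D_n$ is the line graph of the complement
of $C_n$, and $D_5\cong C_5$.

\begin{theorem}[Sharp one-half theorem for line graphs]\label{thm:line}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $p\geq1$,
\[
\kmin(D_{p+4})=\frac12,
\qquad
\PathH_p(D_{p+4};\K)\cong\K,
\]
and $\PathH_j(D_{p+4};\K)=0$ for $0<j<p$.
\item If $G$ is the line graph of a finite simple graph and $\kmin(G)>1/2$,
then $\PathH_p(G;\K)=0$ for all $p\geq1$.
\end{enumerate}
\end{theorem}

Together, the two theorems determine every threshold up to a factor of $4/3$.

\begin{corollary}\label{cor:Kp}
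For every $p\geq1$ and every field $\F$,
\[
\frac12\leq K_p^{\mathrm{LLY}}(\F)\leq\frac23.
\]
In particular, $K_p^{\mathrm{LLY}}(\F)\neq1/(2p)$ whenever $p\geq2$.
\end{corollary}

We do not determine the exact value for general graphs; see
Problem~\ref{prob:half}.  The third result describes what happens below
$1/2$.

\begin{theorem}[Realization below one half]\label{thm:realization}
Let $X$ be a nonempty finite simplicial complex, let $s\geq3$ be an integer,
and let $c<1/2-1/s$.  There is a finite connected line graph $G$ such that
$\kmin(G)>c$ and, for every $\K$,
\[
\PathH_p(G;\K)\cong\widetilde H_{p-s}(X;\K)
\qquad(p\geq1).
\]
\end{theorem}

Taking $X$ to be a wedge of Moore spaces, we see that any finite list of
finitely generated abelian groups occurs as the path homology in degrees
$s+1,s+2,\ldots$ of a graph with $\kmin>c$.  Taking $s=3$ and $X$ discrete,
we see that the third Betti number is unbounded on graphs with $\kmin>1/7$.

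The closest antecedent of Theorem~\ref{thm:vanishing} comes from magnitude
homology.  A graph of diameter at most two is \emph{pawful} if any two
adjacent vertices and any vertex at distance two from both have a common
neighbor.  Gu \cite[Theorem~4.4]{Gu2018} proved that pawful graphs have
diagonal magnitude homology, and Tajima and Yoshinaga
\cite{TajimaYoshinaga2023} extended his argument to some further graphs.
Asao \cite{Asao2023} proved that connected diagonal graphs have trivial
reduced path homology.  Curvature above $2/3$ does not imply pawfulness
(Section~\ref{sec:nonpawful}).  We show instead that an edge at which
pawfulness fails has a rigid neighborhood and can always be exchanged for a
better edge.  This allows us to move the initial vertices of any cycle into
one closed neighborhood, where the cycle bounds a cone.  The idea of choosing
each new vertex with regard to the previous choice is Gu's, and the form of
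our induction is modeled on Koszul filtrations \cite{ConcaTrungValla2001}.
The proof takes place in the path complex and does not use these results.

The homology computations in Theorems~\ref{thm:line}
and~\ref{thm:realization} rest on a nerve lemma for subgraphs that are closed
under taking common neighbors of nonadjacent vertices.  For $D_n$ the nerve
is the Alexander dual of a cycle.  For the line graph of a bipartite graph it
is the complex that Dowker \cite{Dowker1952} attached to a relation.
Realizations of simplicial homology by digraphs, with no curvature condition,
go back to Grigor'yan, Muranov, and Yau \cite{GMY2014}.

Section~\ref{sec:prelim} contains the definitions, the nerve lemma, and the
curvature estimates.  Sections~\ref{sec:vanishing}, \ref{sec:line},
and~\ref{sec:realization} prove the three theorems in order.
Section~\ref{sec:examples} gives two nine-vertex examples and states the part
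of the extremal problem that remains open.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple.  We write $x\sim y$ for adjacency, $d(x,y)$
for the graph distance, $N(x)$ for the set of neighbors of $x$,
$N[x]=N(x)\cup\{x\}$, and $d_x=|N(x)|$.  We also put
\[
N_{xy}:=N(x)\cap N(y),
\qquad
N_{x|y}:=N(x)\setminus N[y].
\]
The line graph $L(H)$ has the edges of $H$ as vertices, two of them being
adjacent when they meet.  Simplicial complexes contain the empty face.

\subsection{GLMY path homology}

Let $G=(V,E)$ be a graph.  Let $\cR_p$ be the $\K$-module generated by the
symbols $e_{x_0\ldots x_p}$ with $x_i\in V$, where a symbol with two equal
consecutive entries is set equal to zero.  The formula
\[
\partial e_{x_0\ldots x_p}
=\sum_{i=0}^p(-1)^ie_{x_0\ldots\widehat{x_i}\ldots x_p}
\qquad(p\geq1)
\]
makes $\cR_*$ a chain complex.  A \emph{walk of length $p$} is a sequence
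$x_0\sim x_1\sim\cdots\sim x_p$.  The symbols of these walks span the module
$\cA_p\subseteq\cR_p$ of \emph{allowed} chains.

\begin{definition}[\cite{GLMY2014,GLMY2020}]
The path homology $\PathH_*(G;\K)$ is the homology of the complex
\[
\Om_p=\Om_p(G):=\{u\in\cA_p:\partial u\in\cA_{p-1}\},
\qquad \Om_0:=\cA_0.
\]
We call $G$ \emph{acyclic} if it is nonempty and connected and
$\PathH_p(G;\K)=0$ for all $p\geq1$.
\end{definition}

For $u\in\cA_p$, let $u(x_0,\ldots,x_p)$ be the coefficient of
$e_{x_0\ldots x_p}$; it is zero unless the sequence is a walk.  A walk
\emph{occurs} in $u$ if its coefficient is nonzero.

\begin{lemma}\label{lem:equations}
A chain $u\in\cA_p$ belongs to $\Om_p$ if and only if
\begin{equation}\label{eq:equations}
\sum_{y\in N_{x_{i-1}x_{i+1}}}u(x_0,\ldots,x_{i-1},y,x_{i+1},\ldots,x_p)=0
\end{equation}
for all $0<i<p$ and all vertices $x_j$, $j\neq i$, with
$d(x_{i-1},x_{i+1})=2$.
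\end{lemma}

\begin{proof}
Deleting $x_i$ from a walk gives a walk or the zero symbol, unless $0<i<p$
and $d(x_{i-1},x_{i+1})=2$.  In that case the resulting sequence has exactly
one nonadjacent consecutive pair, whose position determines $i$.  Its
coefficient in $\partial u$ is therefore $(-1)^i$ times the sum in
\eqref{eq:equations}.
\end{proof}

A nonempty clique $Q$ is \emph{dominating} if it meets $N[v]$ for every
vertex $v$.

\begin{lemma}\label{lem:clique}
A graph with a dominating clique is acyclic.
\end{lemma}

\begin{proof}
We use homotopy invariance \cite[Theorem~3.3]{GLMY2014} in the following
form.  Suppose that $f,g:V\to V$ send adjacent vertices to adjacent or equal
vertices, and that $g(v)\in N[f(v)]$ for all $v$.  Then $f$ and $g$ induce
the same map on path homology.

Choose $f(v)\in Q\cap N[v]$ for each $v$.  Since $Q$ is a clique, the
statement applies to the identity and $f$, and also to $f$ and a constant map
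with value in $Q$.
\end{proof}

\subsection{Convex covers}

Call an induced subgraph of $G$ \emph{$2$-convex} if it contains $N_{xy}$
whenever it contains two vertices $x,y$ at distance two in $G$.  For a finite
family $(G_i)$ of induced subgraphs and a nonempty set $I$ of indices, put
$G_I=\bigcap_{i\in I}G_i$.  The nonempty faces of the \emph{nerve} $\cN$ are
the sets $I$ for which $G_I$ has a vertex.

\begin{lemma}[Nerve lemma]\label{lem:nerve}
Let $(G_i)$ be a finite family of $2$-convex subgraphs of $G$, and let
$p\geq0$.  Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item every nonempty $G_I$ is acyclic;
\item for $k\leq p+1$, every walk that occurs in an element of $\Om_k(G)$
lies in some $G_i$.
\end{enumerate}
Then $\PathH_j(G;\K)\cong H_j(\cN;\K)$ for all $j\leq p$.
\end{lemma}

\begin{proof}
Define the \emph{type} of a walk to be the set of indices $i$ such that the
walk lies in $G_i$.  By $2$-convexity, all walks in one equation
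\eqref{eq:equations} have the same type.  Hence $\Om_k(G)$ is the direct sum
of the submodules $\Om_k^\tau$ supported on walks of type $\tau$.  Since
$G_I$ is induced,
\[
\Om_k(G_I)=\bigoplus_{\tau\supseteq I}\Om_k^\tau.
\]
Let $\Om'_*=\sum_i\Om_*(G_i)$, so that
$\Om'_k=\bigoplus_{\tau\neq\varnothing}\Om_k^\tau$.

The rest is the usual Mayer--Vietoris argument.  Consider the first-quadrant
double complex
\[
B_{q,k}=\bigoplus_{|I|=q+1}\Om_k(G_I),
\]
whose differentials are the alternating sum of inclusions and $\partial$.
For fixed $k$, it is the direct sum over $\tau\neq\varnothing$ of the chain
complexes of the full simplex on $\tau$ with coefficients in $\Om_k^\tau$.
Its homology is thus $\Om'_k$, concentrated at $q=0$.  For fixed $q$,
assumption~(a) shows that its homology is the module of simplicial $q$-chains
of $\cN$, concentrated at $k=0$.  Therefore both $H_*(\Om')$ and
$H_*(\cN;\K)$ are isomorphic to the homology of the total complex.  Finally,
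(b) gives $\Om'_k=\Om_k(G)$ for $k\leq p+1$.
\end{proof}

\subsection{Lin--Lu--Yau curvature}

Let $G$ be connected, with at least one edge.  Let $\mu_x$ be the uniform
probability measure on $N(x)$, put
$\mu_x^t=(1-t)\delta_x+t\mu_x$, and let $W_1$ be the transport distance
associated with $d$.  For $x\sim y$, the curvature of \cite{LinLuYau2011} is
\[
\kappa(x,y)=\lim_{t\to0^+}\frac{1-W_1(\mu_x^t,\mu_y^t)}{t}.
\]
In a disconnected graph it is computed within components.  We need two known
facts.  The first is the Bonnet--Myers estimate \cite{LinLuYau2011}:
\begin{equation}\label{eq:BM}
\kmin(G)>0\quad\Longrightarrow\quad\diam(G)\leq2/\kmin(G).
\end{equation}
The second is the formula of M\"unch and Wojciechowski
\cite[Theorem~2.1]{MunchWojciechowski2019}:
\begin{equation}\label{eq:MW}
\kappa(x,y)=\inf_f\bigl(\Delta f(x)-\Delta f(y)\bigr),
\qquad
\Delta f(v):=\frac1{d_v}\sum_{w\sim v}\bigl(f(w)-f(v)\bigr).
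\end{equation}
Here $f$ ranges over the $1$-Lipschitz functions on $V$ with $f(y)-f(x)=1$.

\begin{lemma}[Upper bounds]\label{lem:upper}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x\sim z$, then $\kappa(x,z)\leq1-(|N_{x|z}|-1)/d_x$.
\item If $d(x,y)=2$ and $a\in N_{xy}$, then
\[
\kappa(x,a)\leq\frac{|N_{xy}|}{d_x}+\frac{|N_{a|y}\cap N[x]|-1}{d_a}.
\]
\item If $d(x,y)=2$, then $|N_{xy}|\geq(2\kmin(G)-1)\,d_x$.
\item If $x\sim z$ and some $a\in N_{x|z}$ has no neighbor in $N_{z|x}$, then
\[
\kappa(x,z)\leq1-\frac{|N_{z|x}|}{d_z}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use $f=d(z,\cdot)$ in \eqref{eq:MW}.  We have $\Delta f(z)=1$ and
$\Delta f(x)=(|N_{x|z}|-1)/d_x$.

If a set $S$ is disjoint from $N[v]$, then $\one_S-\one_{\{v\}}$ is
$1$-Lipschitz.  For (ii), use this function $f$ with $S=N[x]\setminus N[y]$
and $v=y$.  Then $f(a)=0$, $f(x)=1$, and
\[
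\Delta f(a)=\frac{|N_{a|y}\cap N[x]|-1}{d_a},
\qquad
\Delta f(x)=-\frac{|N_{xy}|}{d_x}.
\]
Adding (ii) to the bound (i) for $\kappa(a,y)$ gives
$\kappa(x,a)+\kappa(a,y)\leq1+|N_{xy}|/d_x$, which proves (iii).

For (iv), take $S=\{z\}\cup N_{z|x}$ and $v=a$.  Then $f(x)=0$ and $f(z)=1$.
On $N(x)$ the only nonzero values of $f$ are $f(z)=1$ and $f(a)=-1$, so
$\Delta f(x)=0$.  Also $\Delta f(z)=-1+|N_{z|x}|/d_z$.
\end{proof}

\begin{lemma}[Lower bounds]\label{lem:lower}
Let $x\sim y$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\kappa(x,y)\geq1-W_1(\mu_x,\mu_y)$.
\item If $\phi:N(x)\setminus\{y\}\to N(y)\setminus\{x\}$ is a bijection, then
\[
d_x\,\kappa(x,y)\geq2+\sum_{v\in N(x)\setminus\{y\}}
\bigl(1-d(v,\phi(v))\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be as in \eqref{eq:MW}.  Then
$\Delta f(x)-\Delta f(y)=1+\int f\,d\mu_x-\int f\,d\mu_y$, which gives (i).
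In (ii) we have $d_x=d_y$, and
\[
d_x\bigl(\Delta f(x)-\Delta f(y)\bigr)
=2+\sum_v\bigl(1+f(v)-f(\phi(v))\bigr).\qedhere
\]
\end{proof}

\section{The vanishing theorem in all degrees}\label{sec:vanishing}

The path complex splits over connected components, and an isolated vertex is
acyclic.  In this section we may therefore assume that $G$ is connected and
$\kmin(G)>2/3$.  By \eqref{eq:BM}, its diameter is at most two.

\subsection{Exceptional edges}

Let $\alpha_x=\lfloor d_x/3\rfloor+1$ be the least integer greater than
$d_x/3$.  For $x\sim z$ and $d(x,y)=2$, parts (i) and (iii) of
Lemma~\ref{lem:upper} give $|N_{x|z}|-1<d_x/3<|N_{xy}|$.  Hence
\begin{equation}\label{eq:sandwich}
|N_{x|z}|\leq\alpha_x\leq|N_{xy}|.
\end{equation}
Equality on the left has two consequences:
\begin{equation}\label{eq:tight}
|N_{x|z}|=\alpha_x
\quad\Longrightarrow\quad
\begin{cases}
d_x\in\{3\alpha_x-2,\ 3\alpha_x-1\},\\
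\text{every vertex of $N_{z|x}$ has a neighbor in $N_{x|z}$.}
\end{cases}
\end{equation}
The first holds because $\alpha_x-1<d_x/3<\alpha_x$.  If the second failed,
Lemma~\ref{lem:upper}(iv), with $x$ and $z$ interchanged, would give
$\kappa(x,z)\leq1-\alpha_x/d_x<2/3$.

\begin{definition}
An edge $\{x,z\}$ is \emph{exceptional}, with \emph{witness} $y$, if
\[
N[x]\cap N[z]\cap N[y]=\varnothing.
\]
\end{definition}

A witness lies outside $N[x]\cup N[z]$, so it has distance two from both $x$
and $z$.

\begin{lemma}[Structure of exceptional edges]\label{lem:exceptional}
Let $\{x,z\}$ be exceptional with witness $y$.  Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N_{xy}=N_{x|z}$ and $N_{zy}=N_{z|x}$, both sets have $\alpha_x$
elements, and $d_x=d_z$;
\item every $a\in N_{xy}$ has a neighbor in $N_{zy}$;
\item for $a\in N_{xy}$, the edge $\{x,a\}$ is not exceptional.
\end{enumerate}
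\end{lemma}

\begin{proof}
By definition $N_{xy}\subseteq N_{x|z}$.  By \eqref{eq:sandwich}, the two sets
are equal and have $\alpha_x$ elements.  In the same way $N_{zy}=N_{z|x}$ has
$\alpha_z$ elements.  Thus
\[
d_x-\alpha_x=|N_{xz}|+1=d_z-\alpha_z.
\]
By \eqref{eq:tight}, this number belongs both to
$\{2\alpha_x-2,2\alpha_x-1\}$ and to $\{2\alpha_z-2,2\alpha_z-1\}$.  Hence
$\alpha_x=\alpha_z$ and $d_x=d_z$, which proves (i).  Assertion (ii) follows
from (i) and \eqref{eq:tight}, with $x$ and $z$ interchanged.

For (iii), suppose that $\{x,a\}$ is exceptional with witness $y'$, and write
$\alpha=\alpha_x$.  Part (i), applied to this edge, gives $d_a=d_x$ and
$N_{a|x}=N_{ay'}$.  Since $y\in N_{a|x}$, we have $y\sim y'$.  As
$y'\notin N[a]$, this means that
\[
y'\in N_{y|a}.
\]
Put $m=|N_{a|y}\cap N[x]|$.  Lemma~\ref{lem:upper}(ii) and \eqref{eq:tight}
give
\[
\alpha+m-1>\frac23\,d_x\geq2\alpha-\frac43,
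\]
so $m\geq\alpha$.  On the other hand, $|N_{a|y}|\leq\alpha_a=\alpha$ by
\eqref{eq:sandwich}.  Consequently
\[
|N_{a|y}|=\alpha_a
\qquad\text{and}\qquad
N_{a|y}\subseteq N[x].
\]
By \eqref{eq:tight}, the vertex $y'\in N_{y|a}$ has a neighbor in $N_{a|y}$.
That neighbor lies in $N[x]\cap N[a]\cap N[y']$, contrary to the choice of
$y'$.
\end{proof}

Call a set $A\subseteq N(x)$ \emph{sufficient at $x$} if every vertex outside
$N[x]$ has a neighbor in $A$.  Since $\diam(G)\leq2$, the set $N(x)$ is
sufficient at $x$.  The next lemma is the only other consequence of curvature
that we shall use.

\begin{lemma}[Selection]\label{lem:selection}
Let $A$ be sufficient at $x$, and let $Z$ be a nonempty subset of
$V\setminus N[x]$.  There is a vertex $z\in A$ such that $z$ has a neighbor in
$Z$ and $N(z)\setminus Z$ is sufficient at $z$.
\end{lemma}

\begin{proof}
We begin with an observation.  Suppose that $z\sim x$ and that
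$N(z)\setminus Z$ is not sufficient at $z$.  Then some $y\notin N[z]$ satisfies
\[
N[z]\cap N[y]=N_{zy}\subseteq Z.
\]
Since $Z$ is disjoint from $N[x]$, the edge $\{x,z\}$ is exceptional with
witness $y$.

Now choose any $z\in A$ with a neighbor in $Z$.  If $N(z)\setminus Z$ is
sufficient at $z$, we are done.  Otherwise take $y$ as in the observation.
Since $y\notin N[x]$, it has a neighbor $a\in A$.  By
Lemma~\ref{lem:exceptional}(ii), the vertex $a$ has a neighbor in
$N_{zy}\subseteq Z$.  By Lemma~\ref{lem:exceptional}(iii) and the observation,
$N(a)\setminus Z$ is sufficient at $a$.  Thus $a$ has the required properties.
\end{proof}

\subsection{Moving the initial vertices of a chain}

For $S\subseteq V$, let $\Om_p[S]$ consist of the elements of $\Om_p$ in which
only walks starting in $S$ occur.  All walks in one equation
\eqref{eq:equations} have the same initial vertex, so
\begin{equation}\label{eq:split}
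\Om_p[S]=\bigoplus_{t\in S}\Om_p[\{t\}].
\end{equation}
Let $\partial_0$ be the linear map that deletes the initial vertex, and let
$u\mapsto z\cdot u$ be the linear map that places $z$ in front:
\[
\partial_0e_{x_0\ldots x_p}=e_{x_1\ldots x_p}
\quad\text{on }\cA_p,
\qquad
z\cdot e_{x_0\ldots x_p}=e_{zx_0\ldots x_p}
\quad\text{on }\cR_p.
\]
Summing \eqref{eq:equations} over $x_0$ for $i\geq2$ shows that
$\partial_0\Om_p\subseteq\Om_{p-1}$ for $p\geq1$.  Moreover, for $p\geq1$,
\begin{equation}\label{eq:prepend}
w\in\Om_p[N(z)]\ \text{ and }\ \partial_0w\in\Om_{p-1}[N[z]]
\quad\Longrightarrow\quad
z\cdot w\in\Om_{p+1}[\{z\}].
\end{equation}
Indeed, $z\cdot w$ is allowed, and its equations with $i\geq2$ are those of
$w$.  Its equations with $i=1$ say that no walk starting at distance two from
$z$ occurs in $\partial_0w$.  For $p=0$, the conclusion of \eqref{eq:prepend}
holds for every $w\in\Om_0[N(z)]$.

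\begin{proposition}\label{prop:extension}
If $A$ is sufficient at $x$, then for every $p\geq0$,
\[
\Om_p=\Om_p[N[x]]+\partial_0\,\Om_{p+1}[A].
\]
\end{proposition}

\begin{proof}
We use induction on $p$, treating all pairs $(x,A)$ at once.  Let $U$ be the
right-hand side, and put
\[
Z=\{t\in V:\Om_p[\{t\}]\not\subseteq U\}.
\]
Then $Z\subseteq V\setminus N[x]$, and by \eqref{eq:split} it is enough to
prove that $Z$ is empty.  Suppose otherwise.  Take $z\in A$ from
Lemma~\ref{lem:selection}, a vertex $t\in Z\cap N(z)$, and a chain
$u\in\Om_p[\{t\}]\setminus U$.

If $p=0$, put $v=0$.  If $p\geq1$, apply the induction hypothesis for the pair
$(z,N(z)\setminus Z)$ to $\partial_0u\in\Om_{p-1}$.  It provides
\[
v\in\Om_p[N(z)\setminus Z]
\qquad\text{with}\qquad
\partial_0(u-v)\in\Om_{p-1}[N[z]].
\]
In either case $u-v\in\Om_p[N(z)]$, and \eqref{eq:prepend} gives
$z\cdot(u-v)\in\Om_{p+1}[A]$.  Hence
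\[
u-v=\partial_0\bigl(z\cdot(u-v)\bigr)\in U.
\]
The walks occurring in $v$ start outside $Z$, so $v\in U$ by \eqref{eq:split}.
Thus $u\in U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Let $p\geq1$, let $u\in\Om_p$ satisfy $\partial u=0$, and fix a vertex $o$.
Proposition~\ref{prop:extension}, with $A=N(o)$, gives
$v\in\Om_{p+1}[N(o)]$ such that $u-\partial_0v\in\Om_p[N[o]]$.  Every term of
$\partial v-\partial_0v$ retains the initial vertex of a walk occurring in
$v$.  Hence
\[
u':=u-\partial v
\]
is a cycle in $\Om_p[N[o]]$.

The chain $o\cdot u'$ is allowed: walks starting in $N(o)$ extend to walks,
and walks starting at $o$ give the zero symbol.  Furthermore,
\[
\partial(o\cdot u')=u'-o\cdot\partial u'=u'.
\]
Thus $o\cdot u'\in\Om_{p+1}$ and $u=\partial(v+o\cdot u')$.
\end{proof}

\section{The sharp one-half theorem for line graphs}\label{sec:line}

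We write $uv$ for an edge $\{u,v\}$ of $H$ regarded as a vertex of $L(H)$.

\subsection{Vanishing above one half}

\begin{proof}[Proof of Theorem~\ref{thm:line}\textup{(ii)}]
We may assume that $G=L(H)$, where $H$ is connected and has at least two
edges.  Let $w$ be a vertex of $H$ of maximum degree $m\geq2$.  We claim that
every edge of $H$ has an endpoint in the closed neighborhood $N_H[w]$.

Otherwise, since $H$ is connected, there is an edge $va$ with both endpoints
outside $N_H[w]$ and with $v$ at distance two from $w$.  Let $u$ be a common
neighbor of $v$ and $w$, and consider the adjacent vertices $x=uv$ and $z=uw$
of $G$.  The set $N_{z|x}$ consists of the $m-1$ edges at $w$ other than $uw$.
The edge $va$ belongs to $N_{x|z}$ and meets none of them.  Since
$d_z\leq2(m-1)$, Lemma~\ref{lem:upper}(iv) gives $\kappa(x,z)\leq1/2$, contrary
to the hypothesis.

By the claim, the edges at $w$ form a dominating clique of $G$.  Now apply
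Lemma~\ref{lem:clique}.
\end{proof}

\subsection{The diagonals of a polygon}

Let $n\geq5$, and label the corners of the $n$-gon by $\Z/n\Z$.  The vertices
of $D_n$ are the pairs $ab$ with $a-b\notin\{0,1,-1\}$.  (Thus $D_n$ is also the
complement of Schrijver's graph of stable $2$-sets \cite{Schrijver1978}.)  Each
corner lies on $n-3$ diagonals, so $D_n$ is regular of degree $2(n-4)$.

The diameter of $D_n$ is at most two.  Indeed, if $ab$ and $a'b'$ are disjoint
diagonals, then one of $aa',ab',ba',bb'$ is a diagonal, because $C_n$ contains
no $4$-cycle.

\begin{proposition}\label{prop:Dn-homology}
We have $\PathH_{n-4}(D_n;\K)\cong\K$, and $\PathH_j(D_n;\K)=0$ for
$0<j<n-4$.
\end{proposition}

\begin{proof}
For a corner $i$, let $G_i$ be the subgraph induced on the diagonals that do
not contain $i$.  A common neighbor of two disjoint diagonals has one endpoint
on each of them, so $G_i$ is $2$-convex.  We check the hypotheses of
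Lemma~\ref{lem:nerve} with $p=n-4$.

Let $I$ be a nonempty set of corners with $G_I$ nonempty, and let $J$ be its
complement.  The vertices of $G_I$ are the diagonals contained in $J$.  Choose
$w\in J$ with $w-1\notin J$.  A diagonal in $J$ that does not contain $w$ has an
endpoint $a\neq w+1$.  Then $wa$ is a diagonal in $J$ adjacent to it.  Hence
the diagonals in $J$ that contain $w$ form a dominating clique of $G_I$, and
(a) follows from Lemma~\ref{lem:clique}.

The first diagonal of a walk has two endpoints, and each step introduces at
most one new corner.  A walk of length at most $p+1=n-3$ therefore uses at most
$n-1$ corners and lies in some $G_i$.  This proves (b).

It remains to compute the homology of the nerve $\cN$.  A set $I$ is a face of
$\cN$ exactly when its complement contains a diagonal.  The sets containing no
diagonal are the empty set, the corners, and the sides of the polygon.  They
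are the faces of $C_n$, regarded as a simplicial circle.  Thus
\[
\cN=\{I:(\Z/n\Z)\setminus I\text{ is not a face of }C_n\}
\]
is the Alexander dual of $C_n$ on a ground set of $n$ elements.  Combinatorial
Alexander duality \cite{BjornerTancer2009} gives
\[
\widetilde H_j(\cN;\K)\cong\widetilde H^{\,n-j-3}(C_n;\K).
\]
This module is $\K$ for $j=n-4$ and zero otherwise.
\end{proof}

\begin{proposition}\label{prop:Dn-curvature}
Every edge of $D_n$ has curvature at least $1/2$.
\end{proposition}

\begin{proof}
Let $x=uv$ and $y=uw$ be adjacent.  Define a bijection
$\phi:N(x)\setminus\{y\}\to N(y)\setminus\{x\}$ in four steps.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Fix the $n-5$ diagonals $ua$ with $a\neq v,w$.
\item Fix $vw$ if it is a diagonal.
\item Send $va$ to $wa$ whenever $a\neq u$ and both are diagonals.
\item Match the remaining elements arbitrarily, which is possible because
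$D_n$ is regular.
\end{enumerate}
Step (3) moves elements by distance one, and step (4) by distance at most two.

An element of $N(x)\setminus\{y\}$ that reaches step (4) has the form $va$ with
$a=w\pm1$.  If $vw$ is a diagonal, there are at most two such elements, and step
(2) fixes one element.  If $vw$ is a side, then $v$ is one of $w\pm1$, so there
is at most one such element.  In both cases, steps (2) and (4) together
contribute at least $-1$ to the sum in Lemma~\ref{lem:lower}(ii).  Therefore
\[
2(n-4)\,\kappa(x,y)\geq2+(n-5)-1=n-4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}\textup{(i)}]
Apply Propositions~\ref{prop:Dn-homology} and~\ref{prop:Dn-curvature} with
$n=p+4$.  Since $D_n$ is a line graph with nonzero homology in degree $p$, part
(ii) of the theorem gives $\kmin(D_n)\leq1/2$.  Hence $\kmin(D_n)=1/2$.
\end{proof}

\section{Prescribed homology below curvature one half}\label{sec:realization}

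\subsection{Line graphs of bipartite graphs}

Let $H$ be a bipartite graph with parts $P$ and $Q$ and with at least one edge.
We regard the vertices of $L(H)$ as pairs $(r,q)\in P\times Q$, with \emph{row}
$r$ and \emph{column} $q$.  The \emph{Dowker complex} $\cD(H)$ consists of the
subsets of $Q$ that have a common neighbor in $P$.

\begin{proposition}\label{prop:dowker}
For every $p\geq0$, we have $\PathH_p(L(H);\K)\cong H_p(\cD(H);\K)$.
\end{proposition}

\begin{proof}
For $q\in Q$, let $G_q$ be the subgraph of $L(H)$ induced on the vertices whose
row is adjacent to $q$ in $H$.  The only possible common neighbors of distinct
nonadjacent vertices $(r,q')$ and $(r',q'')$ are $(r,q'')$ and $(r',q')$.  Hence
$G_q$ is $2$-convex.  The nerve of this family is $\cD(H)$.  If $G_I$ is
nonempty and $q\in I$, then the vertices of $G_I$ in column $q$ form a
dominating clique.  Thus hypothesis (a) of Lemma~\ref{lem:nerve} holds.

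We verify (b) in all degrees.  Consider a walk that occurs in $u\in\Om_k$ and
starts in column $q_0$.  Suppose that it contains consecutive vertices
\[
(r,q'),\ (r,q''),\ (r',q''),
\]
that is, a change of column followed by a change of row.  The corresponding
equation \eqref{eq:equations} has at most two terms, one of which is nonzero.
So replacing the middle vertex by $(r',q')$ gives another walk that occurs in
$u$.  This exchange preserves the initial vertex and the set of rows visited.
After finitely many exchanges, all changes of row precede all changes of
column.  Every visited row is then visited in column $q_0$, and is therefore
adjacent to $q_0$ in $H$.  Hence the original walk lies in $G_{q_0}$.
\end{proof}

\subsection{Suspension and curvature}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Let $b$ be the number of faces of $X$, and let $M\geq b$ be an integer.  Take
disjoint sets $P_0,\ldots,P_s,Q_0,\ldots,Q_s$ with $M$ elements each.  Identify
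the faces of $X$ with distinct elements of $P_0$, and the vertices of $X$ with
distinct elements of $Q_0$.  Define a bipartite graph $H$ on
$P=\bigcup_iP_i$ and $Q=\bigcup_iQ_i$ by two rules:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item for $i\neq j$, join every element of $P_i$ to every element of $Q_j$;
\item join each face of $X$ to its vertices.
\end{enumerate}
The graph $G=L(H)$ is connected.

\medskip
\noindent\emph{Homology.}
For $0\leq j\leq s$, let $Y_j$ be the complex of all sets
$I\subseteq Q_0\cup\cdots\cup Q_j$ such that
\[
I\cap Q_0\in X
\qquad\text{or}\qquad
I\cap Q_i=\varnothing\ \text{ for some }1\leq i\leq j.
\]
Then $Y_0=X$ and $Y_s=\cD(H)$.  For $j\geq1$, the complex $Y_j$ is the union of
two contractible subcomplexes: the full simplex on
$Q_0\cup\cdots\cup Q_{j-1}$, and the join of $Y_{j-1}$ with the full simplex on
$Q_j$.  Their intersection is $Y_{j-1}$.  The Mayer--Vietoris sequence gives
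$\widetilde H_p(Y_j;\K)\cong\widetilde H_{p-1}(Y_{j-1};\K)$.  By
Proposition~\ref{prop:dowker},
\[
\PathH_p(G;\K)\cong\widetilde H_{p-s}(X;\K)\qquad(p\geq1).
\]

\medskip
\noindent\emph{Curvature.}
All degrees of $H$ lie between $sM$ and $sM+b$, so all degrees of $G$ are at
most $D:=2sM+2b$.  Two vertices in the same part of $H$ have at least $(s-1)M$
common neighbors.  These bounds are symmetric in $P$ and $Q$.  It is therefore
enough to treat an edge with endpoints $x=(r,q)$ and $y=(r,q')$.

Both $\mu_x$ and $\mu_y$ give mass at least $1/D$ to each point of their
supports.  Row $r$ contains at least $sM-2$ common neighbors of $x$ and $y$;
leave mass $1/D$ in place at each of them.  At least $(s-1)M-1$ rows $r'\neq r$
are adjacent to both $q$ and $q'$; for each of them, move mass $1/D$ along the
edge from $(r',q)$ to $(r',q')$.  Couple the remaining mass arbitrarily.  It
travels distance at most three, so
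\[
W_1(\mu_x,\mu_y)\leq3-\frac{3(sM-2)+2\bigl((s-1)M-1\bigr)}{D}.
\]
Lemma~\ref{lem:lower}(i) now gives
\[
\kmin(G)\geq\frac{(5s-2)M-8}{2sM+2b}-2.
\]
As $M\to\infty$, the right-hand side tends to $1/2-1/s$.  It therefore exceeds
$c$ for large $M$.
\end{proof}

\section{Examples and the remaining extremal problem}\label{sec:examples}

\subsection{The analogue of the five-cycle in degree two}

The graph $D_6$ has nine vertices and is shown in Figure~\ref{fig:D6}.  By
Theorem~\ref{thm:line},
\[
\kmin(D_6)=\frac12,
\qquad
\PathH_1(D_6;\Z)=0,
\qquad
\PathH_2(D_6;\Z)\cong\Z.
\]
In general, $D_{p+4}$ and $C_5^{\square p}$ are both regular of degree $2p$.
The first has $(p+1)(p+4)/2$ vertices and minimum curvature $1/2$, whereas the
second has $5^p$ vertices and curvature $1/(2p)$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[
  vertex/.style={circle,draw,fill=white,inner sep=1.2pt,font=\scriptsize}]
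\node[vertex] (a1) at (90:0.75)  {$02$};
\node[vertex] (a2) at (210:0.75) {$24$};
\node[vertex] (a3) at (330:0.75) {$04$};
\node[vertex] (v1) at (270:1.25) {$14$};
\node[vertex] (v2) at (30:1.25)  {$03$};
\node[vertex] (v3) at (150:1.25) {$25$};
\node[vertex] (b1) at (90:3.5)   {$35$};
\node[vertex] (b2) at (210:3.5)  {$15$};
\node[vertex] (b3) at (330:3.5)  {$13$};
\draw (a1)--(a2) (a2)--(a3) (a3)--(a1) (b1)--(b2) (b2)--(b3) (b3)--(b1);
\draw (v1)--(a2) (v1)--(a3) (v1)--(b2) (v1)--(b3);
\draw (v2)--(a1) (v2)--(a3) (v2)--(b1) (v2)--(b3);
\draw (v3)--(a1) (v3)--(a2) (v3)--(b1) (v3)--(b2);
\end{tikzpicture}
\caption{The graph $D_6$ of diagonals of a hexagon.  It divides the sphere into
eight triangles and three quadrilaterals.}
\label{fig:D6}
\end{figure}

\subsection{An exceptional edge above curvature two thirds}
\label{sec:nonpawful}

The exceptional edges of Section~\ref{sec:vanishing} do occur.  Start with the
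complete graph on $a_1,a_2,b_1,b_2,c_1,c_2$, and add vertices $x,y,z$ with
\begin{gather*}
N(x)=\{z,a_1,a_2,c_1,c_2\},\qquad
N(z)=\{x,b_1,b_2,c_1,c_2\},\\
N(y)=\{a_1,a_2,b_1,b_2\}.
\end{gather*}
The edge $\{x,z\}$ is exceptional with witness $y$, so the graph is not pawful.

Lemma~\ref{lem:lower}(ii) gives curvature at least $4/5$ on $\{x,z\}$ and at
least $6/7$ on the edges of the complete graph.  Up to symmetry, the other
edges are $(u,v)=(a_1,x)$, $(y,a_1)$, and $(x,c_1)$.  Let $f$ be $1$-Lipschitz
with $f(u)=0$ and $f(v)=1$, and write $f_w=f(w)$ and
$\Phi=\Delta f(u)-\Delta f(v)$.  In the three cases, respectively,
\begin{align*}
35\,\Phi&=40+5(f_{b_1}-f_z)+2(f_{b_2}-f_z)+2(f_{b_2}-f_{c_1})
 +(f_{b_2}-f_{c_2})\\
&\qquad+2(f_y-f_{a_2})+3f_y-f_{c_2}\ \geq\ 24,\\
28\,\Phi&=35+3(f_{a_2}-f_x)+3\sum_{i=1}^2(f_{b_i}-f_{c_i})
 -f_x-f_{c_1}-f_{c_2}\ \geq\ 20,\\
35\,\Phi&=42+\sum_{w\in\{z,c_2,a_1,a_2\}}\ \sum_{i=1}^2(f_w-f_{b_i})
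 -f_{b_1}-f_{b_2}\ \geq\ 30.
\end{align*}
Each difference in parentheses is taken along an edge, and each remaining value
of $f$ is bounded by the distance from $u$.  Thus $\kmin\geq24/35>2/3$.  In
particular, Theorem~\ref{thm:vanishing} covers graphs to which Gu's theorem
does not apply.

\subsection{The interval between one half and two thirds}

Theorem~\ref{thm:line} identifies the threshold among line graphs in all
degrees, and \cite{BaiLiYau2026} identifies it among all graphs in degree one
and characteristic zero.  In both cases it is $1/2$.  By
Lemma~\ref{lem:upper}(iii), a graph with $\kmin\geq1/2+\varepsilon$ satisfies
$|N_{xy}|\geq2\varepsilon d_x$ whenever $d(x,y)=2$.  In our constructions
$|N_{xy}|\leq4$, so examples of large degree with curvature bounded away from
$1/2$ from above would have to be of a different kind.

\begin{problem}\label{prob:half}
Is every connected graph with $1/2<\kmin(G)\leq2/3$ acyclic?  A positive answer
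would give $K_p^{\mathrm{LLY}}(\F)=1/2$ for all $p$ and $\F$, with $D_{p+4}$ as
an extremal graph.
\end{problem}

\end{document}
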